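# A short proof of the classification of two-coloured noncrossing partition quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freslon's classification states that every noncrossing partition quantum group on two self-inverse colours is elementary or a free wreath product of a pair. We give a short proof. A category of noncrossing partitions is determined by a few group-theoretic invariants, and for two colours the classification reduces to examining one shortest word in the infinite dihedral group. We also show that the second alternative is contained in the first: all these quantum groups are elementary.

## 1. Introduction

Fix $N\ge4$. We identify a compact quantum group with its Hopf $*$-algebra. Following [F1], a partition quantum group is *free* if it has no nontrivial one-dimensional representation, that is, no group-like element other than $1$. A quantum group is *elementary* if it can be obtained from free ones by the following operations.

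* **Twisted amalgamation.** Given embeddings $i_k:B\to A_k$ ($k=1,2$) and a set $S$ of group-like elements of $A_1*A_2$, impose $t\,i_1(b)\,t^{-1}=i_2(b)$ for $b\in B$ and $t\in S$. This includes amalgamated free products ($S=\{1\}$) and free products ($B=\mathbb C$).
* **Commutation relations.** Make a group-like element commute with the coefficients of a representation, or equivalently of each of its irreducible components.
* **Group-like relations.** Set a group-like element equal to $1$.

For discrete groups $\Lambda\subset\Gamma$, the *free wreath product of the pair*, $H_N^+(\Gamma,\Lambda)$, has the following algebra $W(\Gamma,\Lambda)$ [Bi; F3, §§3.1, 4.1]. It is generated by a magic unitary $v=(v_{ij})_{i,j\le N}$ and unitary representations $\nu_1,\dots,\nu_N$ of $\Gamma$, subject to

$$\nu_i(g)v_{ij}=v_{ij}\nu_i(g)\quad(g\in\Gamma),\qquad \nu_1(\lambda)=\dots=\nu_N(\lambda)\quad(\lambda\in\Lambda).$$

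"Magic" means that each row and column consists of orthogonal projections with sum $1$. The matrices $u^g=(\nu_i(g)v_{ij})$ are representations, and $\nu_1(\lambda)$ is group-like for $\lambda\in\Lambda$.

### Previous work

Noncrossing partition quantum groups were classified for one colour by Banica–Speicher [BS] and Weber [We], and for two mutually inverse colours by Tarrago–Weber [TW]. The remaining two-colour case is the main theorem of [F1].

**Theorem (Freslon [F1, §8]).** *Every noncrossing partition quantum group on two self-inverse colours is elementary or a free wreath product of a pair.*

The proof in [F1] is the only one I know. It treats eleven cases separately, and uses the one-colour classification and the description of irreducible representations by projective partitions [FW].

### Results

Let $\mathcal C$ be a category of noncrossing partitions with self-inverse colours $x,y$. Let $A$ be its algebra, with fundamental representations $u^x,u^y$. For a colour $a$, let $\mathcal C_a$ be the subcategory coloured only by $a$, and $A_a$ its algebra.

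Call $a$ *thick* if $\mathcal C_a$ contains the one-block partition of four points, and *thin* otherwise. Define a representation $v^a$ by

$$v^a=\big((u^a_{ij})^2\big)_{i,j}\quad\text{if $a$ is thick},\qquad v^a=u^a\otimes u^a\quad\text{if $a$ is thin}.$$

Put $F=\langle x,y\mid x^2=y^2=1\rangle$ and $L_m=\langle x,(yx)^m\rangle\subset F$.

**Theorem A.** *Either $A=W(F/K,L/K)$ for subgroups $K\subset L\subset F$ with $K$ normal in $F$, or, up to exchanging the colours, $A$ is obtained from one of*

1. *a twisted amalgamated free product of $A_x$ and $A_y$,*
2. *the free product $A_x*W(F,L_m)$, with $m\ge2$,*

*by successively imposing group-like relations and commutation relations with $v^x$ and $v^y$.*

**Theorem B.** *The algebras $A_x,A_y$ are elementary. So is $W(\Gamma,\Lambda)$ whenever $\Gamma$ and $\Lambda$ are finitely generated.*

Every subgroup of $F$ is generated by two elements. So these results give Freslon's theorem in a stronger form.

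**Corollary.** *Every noncrossing partition quantum group on two self-inverse colours is elementary.*

The simplification comes from Proposition 2, a single induction that replaces the case-by-case analysis of projective partitions. We use no result of [F1] or [FW], and we do not use the one-colour classification. Theorem B is new, as is the family with odd $m$ in Theorem A, which the case analysis of [F1] misses (see §6).

The invariants are in the spirit of the colour sums and colour distances of [TW, MW], and of the description of free wreath products of pairs in [F2]. The idea of passing from a large subcategory to $\mathcal C$ by adding relations is Freslon's. Versions of Lemma 1(a),(c) and Lemma 3 appear in [F1, §3].

### Standard facts used

For a word $w=a_1\cdots a_n$, put $u^w=u^{a_1}\otimes\dots\otimes u^{a_n}$. For a partition $p$ of $w$, let $\xi_p$ be the sum of the vectors $e_{i_1}\otimes\dots\otimes e_{i_n}\in(\mathbb C^N)^{\otimes n}$ whose indices are constant on the blocks of $p$.

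**(S1)** *Tannaka–Krein duality* [BS, F0]. The algebra $A(\mathcal C)$ of a category $\mathcal C$ is the universal $*$-algebra generated by the self-adjoint entries of orthogonal matrices $u^a$, subject to $u^w\xi_p=\xi_p$ for $p$ in a generating set of $\mathcal C$. Equivalently, the linear map of any two-row rotation of $p$ is required to be an intertwiner. The intertwiner spaces are spanned by the partitions in $\mathcal C$, and they determine the algebra. In particular, $A_a\to A$ is injective.

**(S2)** The one-block partition of four points of one colour gives the algebra $W(\mathbb Z_2,1)$, with $v_{ij}=u_{ij}^2$ [BBC, BS].

**(S3)** The quantum groups $O_n^+$, $U_n^+$ ($n\ge2$) and $H_N^+(\Gamma,1)$ are free [Ba, Le]. If $o,U$ are the fundamental matrices of $O_n^+,U_n^+$ and $\zeta$ generates $\mathbb Z$, then $U_{ij}\mapsto\zeta o_{ij}$ embeds $\mathcal O(U_n^+)$ in $\mathbb C[\mathbb Z]*\mathcal O(O_n^+)$ [Ba].

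## 2. Invariants that determine a category

In §§2–3 the set of self-inverse colours is arbitrary, and $F$ is the free product of one copy of $\mathbb Z_2$ for each colour. All partitions are noncrossing.

We write partitions on one row. The notation
$$[a_1q_1a_2\cdots q_{n-1}a_n]$$
stands for a block with colours $a_1,\dots,a_n$, with the possibly empty partitions $q_i$ nested between its points. Thus $[a]$ is a singleton, and $[w]$ is the one-block partition of a word $w$.

A category $\mathcal C$ contains the empty partition and the pairs $[aa]$. It is closed under concatenation $pq$, mirror image $\bar p$, cyclic rotation, and *capping*, which deletes two adjacent points of the same colour and merges their blocks. By rotating, we can insert one element of $\mathcal C$ anywhere in another. Composition with a two-row partition is iterated capping.

The *weight* $\omega(p)\in F$ of a partition or a word is the product of its colours. A *factor* of $p$ is an interval, possibly empty, that is a union of blocks. A partition is *loose* (for $\mathcal C$) if it is a factor of an element of $\mathcal C$. If two consecutive points of a block have colours $a,b$, the points between them form a factor $q$, and we call $(a,q,b)$ a *gap*.

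The *invariants* of $\mathcal C$ are its set of thick colours, namely those with $[aaaa]\in\mathcal C$, and the sets

$$K=\{\omega(p):p\in\mathcal C\},\qquad L=\{\omega(q):q\text{ is loose}\},$$
$$R_{ab}=\{\omega(q):(a,q,b)\text{ is a gap in an element of }\mathcal C\}.$$

They all increase with $\mathcal C$, and $L$ contains $K$ and each $R_{ab}$. Concatenation, mirror image and insertion into $[aa]$ show that $K$ is a normal subgroup of $F$.

Finally, define the *link*

$$\ell(a,q,b)=\begin{cases}[a\,q\,b]\,[b\,\bar q\,a]&\text{if $a,b$ are thin},\\ [a\,q\,b\,b\,\bar q\,a]&\text{if $a,b$ are thick}.\end{cases}$$

**Lemma 1.**

(a) *A partition $q$ is loose if and only if $q\bar q\in\mathcal C$. Mirror images and concatenations of loose partitions are loose, so $L$ is a group.*

(b) *Every word with weight in $L$ is the word of a loose partition.*

(c) *In an element of $\mathcal C$, a factor may be replaced by any loose partition of the same weight.*

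(d) *Let $(a,q,b)$ be a gap in an element of $\mathcal C$. Then either $a,b$ are both thick, or both are thin and their block is a pair. In either case $\ell(a,q,b)\in\mathcal C$.*

(e) *We have $R_{ba}=R_{ab}^{-1}$ and $R_{ab}R_{bc}\subset R_{ac}$. Each $R_{aa}$ is a group.*

*Proof.* Let $I$ be an interval of $p\in\mathcal C$. Rotate $p$ so that $I$ comes first, and in $p\bar p$ cap the points outside $I$ against their mirror images. We call this *doubling* $I$. The result is $p|_I$ followed by its mirror image, where a block is joined to its mirror image exactly when it had a point outside $I$.

(a) Doubling a factor $q$ gives $q\bar q$, and the converse is clear. If $q,q'$ are loose, then $\bar q$ and $qq'$ are factors of $\bar q\,q\,q'\bar q'\in\mathcal C$.

(b) Words of equal weight differ by insertions and deletions of subwords $aa$. Carry these out inside a factor, by inserting $[aa]$ or by capping.

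(c) To replace $q$ by $q'$, insert $\bar q'q'$ just after $q$. The factor $q\bar q'$ has weight $1$, so it can be erased by capping.

(d) Double the interval $aqb$. If the block has at least three points, this gives $[aqbb\bar qa]$. Doubling $bb$, or $aa$ after a rotation, then shows that both colours are thick.

If the block is a pair, we get $[aqb][b\bar qa]$, which settles the case of two thin colours. If $b$ is thick, composing with $[bbbb]$ at the two middle points merges the two outer blocks, and we are back in the previous situation. If $a$ is thick, rotate first and argue in the same way.

(e) Mirror images give the first identity, and $[aa]$ gives $1\in R_{aa}$. Insert $\ell(b,q',c)$ in the middle of $\ell(a,q,b)$ and cap at both junctions. The result is $\ell(a,qq',c)$. ∎

**Proposition 2.** *Two categories with the same invariants are equal.*

*Proof.* Let $\mathcal C,\mathcal D$ have the same invariants. We show by induction on the number of points that every $\mathcal C$-loose partition $q$ is $\mathcal D$-loose.

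The empty partition is loose. Singletons are covered by Lemma 1(b), and concatenations of two nonempty partitions by Lemma 1(a). So let
$$q=[a_1q_1a_2\cdots q_{n-1}a_n],\qquad n\ge2.$$
Each $q_i$ is $\mathcal D$-loose by induction, and $\omega(q_i)\in R_{a_ia_{i+1}}$. By Lemma 1(c), $(a_i,q_i,a_{i+1})$ is a gap in an element of $\mathcal D$. By Lemma 1(d), $\ell_i=\ell(a_i,q_i,a_{i+1})$ lies in $\mathcal D$.

If the $a_i$ are thin, then $n=2$ and $q\bar q=\ell_1\in\mathcal D$.

Suppose they are thick. Written on two rows, $\ell_i$ has $[a_iq_ia_{i+1}]$ in each row, with the two outer blocks joined. Composing with it along an interval with these colours merges the blocks of the two end points and overwrites the interior with $q_i$. Blocks that miss the interval are unaffected. By Lemma 1(b), some $\mathcal D$-loose partition $r$ has the same word as $q$. Applying $\ell_1,\dots,\ell_{n-1}$ in turn to the first half of $r\bar r$ gives $q\bar r\in\mathcal D$. This completes the induction.

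Now let $p\in\mathcal C$. Then $p$ is $\mathcal D$-loose and has the same weight as some $p'\in\mathcal D$. Replacing the whole of $p'$ by $p$, Lemma 1(c) gives $p\in\mathcal D$. The reverse inclusion follows by symmetry. ∎

## 3. From invariants to relations

**Lemma 3.** *Let $q$ be a partition of a word $w$.*

(a) *The relation defined by $q\bar q$ says that $u^w\xi_q=t_q\xi_q$ for some unitary element $t_q$, which is then group-like.*

(b) *Suppose $q$ is loose for $\mathcal D$. Adding $q$ to $\mathcal D$ imposes $t_q=1$. If $a,b$ are both thin or both thick in $\mathcal D$, adding $\ell(a,q,b)$ imposes $t_q\,v^b\,t_q^{-1}=v^a$, entry by entry.*

*Proof.* (a) On two rows, $q\bar q$ gives the map $\xi_q\xi_q^*$. The unitary matrix $u^w$ commutes with this map exactly when it is block diagonal for $\mathbb C\xi_q\oplus\xi_q^\perp$. Its first block $t_q$ is then a unitary one-dimensional representation. Conversely, $u^w\xi_q=t\xi_q$ with $t$ unitary implies $\xi_q^*u^w=t\xi_q^*$, so $u^w$ is block diagonal.

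(b) The first claim is immediate. Since $q\bar q\in\mathcal D$, we have $t_{\bar q}=t_q^{-1}$.

Move the first and last points of the link to the upper row. Its linear map is then $\eta\mapsto\xi_q\otimes M\eta\otimes\xi_{\bar q}$ on $\mathbb C^N\otimes\mathbb C^N$. Here $M$ is the identity in the thin case, and the projection onto the span of the $e_i\otimes e_i$ in the thick case. The intertwining relation reads
$$t_q\,u^{bb}M\,t_q^{-1}=Mu^{aa}.$$
In both cases $M$ commutes with $u^{aa}$ and $u^{bb}$, and their restrictions to the range of $M$ are $v^a$ and $v^b$. ∎

For loose partitions $t_{qq'}=t_qt_{q'}$. If $\omega(q)=\omega(q')$, then $q'\bar q\in\mathcal D$ by Lemma 1(c), so $t_{q'}=t_q$. We therefore write $t_g$ for $g\in L(\mathcal D)$, and $g\mapsto t_g$ is a homomorphism.

**Proposition 4.** *Let $\mathcal D\subset\mathcal C$ have the same thick colours and the same group $L$. Then $A(\mathcal C)$ is the quotient of $A(\mathcal D)$ by the relations*

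$$t_g=1\quad\big(g\in K(\mathcal C)\big),\qquad t_g\,v^b\,t_g^{-1}=v^a\quad\big(g\in R_{ab}(\mathcal C)\big).\tag{1}$$

*Proof.* For each $g\in L$, choose a $\mathcal D$-loose partition $q_g$ of weight $g$. Add to $\mathcal D$ the partitions $q_g$ for $g\in K(\mathcal C)$ and $\ell(a,q_g,b)$ for $g\in R_{ab}(\mathcal C)$. These lie in $\mathcal C$ by Lemma 1(c),(d). The resulting subcategory has the same invariants as $\mathcal C$, so it equals $\mathcal C$ by Proposition 2. Now apply Lemma 3. ∎

## 4. Proof of Theorem A

We return to two colours, and write $K,L,R_{ab}$ for the invariants of $\mathcal C$. In view of Proposition 4, we look for a simple subcategory $\mathcal D$ with the same thick colours and with $L(\mathcal D)=L$.

Let $\mathcal D_0$ be generated by $\mathcal C_x$ and $\mathcal C_y$. Its algebra is $A_x*A_y$, and it has the same thick colours as $\mathcal C$. If a colour $a$ lies in $L$, then $[a][a]\in\mathcal C_a$ by Lemma 1(a),(b). Hence $L(\mathcal D_0)$ contains
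$$L_0=\langle L\cap\{x,y\}\rangle.$$

Suppose $R_{xy}\neq\emptyset$. By Lemmas 1(d) and 3, $v^x$ and $v^y$ are conjugate in $A$ by a group-like element. Since $A_x$ and $A_y$ embed in $A$, matching the entries of $v^x$ and $v^y$ defines an isomorphism between the Hopf $*$-subalgebras they generate. So relations $tv^yt^{-1}=v^x$, with $t$ group-like in $A_x*A_y$, are a twisted amalgamation.

**Case 1: $L=L_0$.** Take $\mathcal D=\mathcal D_0$. The relations (1) with $a\ne b$, if there are any, are a twisted amalgamation. The others are commutation and group-like relations.

**Case 2: $1\in R_{xy}$ and the colours are thin.** Let $\mathcal D$ be generated by $\mathcal D_0$ and $\ell(x,\emptyset,y)=[xy][yx]$. Its algebra is the amalgamated free product with $v^x=v^y$. As $\langle xy\rangle$ has index two in $F$, either $L=\langle xy\rangle$ or $L=F=L_0$. In both cases $L(\mathcal D)=L$. In $A(\mathcal D)$, all the relations (1) are commutation or group-like relations.

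**Case 3: $1\in R_{xy}$ and the colours are thick.** Then $[abba]\in\mathcal C$ for all $a,b$. Composing with these partitions merges the blocks of any two adjacent points. By Lemma 1(b), $[w]$ is therefore loose whenever $\omega(w)\in L$.

Let $\mathcal D$ be generated by the $[abba]$ and these $[w][\bar w]$, so that $L(\mathcal D)=L$. By (S2) and Lemma 3(b), the partitions $[abba]$ give the algebra $W(F,1)$. There $u^g_{ik}u^h_{jk}=\delta_{ij}u^{gh}_{ik}$, so for nonempty $w$,
$$u^w\xi_{[w]}=\sum_i\nu_i(\omega(w))\,e_i\otimes\dots\otimes e_i .$$
Lemma 3(a) now gives $A(\mathcal D)=W(F,L)$, with $t_g=\nu_1(g)$. These elements already commute with $v=v^x=v^y$. Only the relations $t_g=1$ for $g\in K$ remain, and $A=W(F/K,L/K)$.

**Case 4: $L\ne L_0$ and $1\notin R_{xy}$.** We may assume $y\notin L$, so $L_0\subset\{1,x\}$. Let $z$ be a shortest reduced word in $L\setminus L_0$, and let $q$ be a loose partition of $z$.

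A proper factor of $q$ is loose and has a shorter reduced word. So its weight lies in $L_0$, and it is empty or $[x]$. Since $z\notin L_0$, the partition $q$ is neither a singleton nor a concatenation of proper factors. Thus $q=[a_1q_1\cdots q_{m-1}a_m]$ with $m\ge2$. An empty $q_i$ would give $1\in R_{xy}$, because $z$ is reduced. Hence

$$q=[\,y\,[x]\,y\,[x]\cdots[x]\,y\,],\qquad z=(yx)^{m-1}y.\tag{2}$$

In particular $x\in L$, so $L=L_d$ for some divisor $d$ of $m$. Since $(yx)^{d-1}y\in L\setminus L_0$, minimality gives $d=m$. Thus $L=\langle x,z\rangle=L_m$.

The gaps of $q$ show that $x\in R_{yy}$. Rotating the last point of $q\bar q$ to the front produces the gap $(y,q,y)$, so $z\in R_{yy}$. Therefore $R_{yy}=L$. Any $g\in R_{xy}$ would now give $1=gg^{-1}\in R_{xy}$ by Lemma 1(e). So $R_{xy}=\emptyset$, and (1) consists of commutation and group-like relations.

Let $\mathcal D$ be generated by $\mathcal D_0$ and $q\bar q$. Then $L(\mathcal D)=L$, and it remains to identify $A(\mathcal D)$. Put $s=t_x\in A_x$. This is the common row sum of $u^x$, and $s^2=1$. By Lemma 1(d), $\mathcal D$ contains $\ell(y,[x],y)$. So we may first impose on $A_x*A_y$ that $s$ commutes with $v^y$.

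If $y$ is thin, then $m=2$ and $q\bar q$ is this link, so there is nothing more to impose.

Suppose $y$ is thick. Since $y\notin L$, the category $\mathcal C_y$ has the same invariants as the one generated by $[yyyy]$. So $A_y=W(\langle y\rangle,1)$, with $v=v^y$. Extend each $\nu_i$ to $F$ by $\nu_i(x)=s$. At a multi-index whose $y$-points carry $i_1,\dots,i_m$, the coordinate of $u^z\xi_q$ is

$$\sum_k u^y_{i_1k}\,s\,u^y_{i_2k}\,s\cdots s\,u^y_{i_mk}=\begin{cases}\nu_i(z)&\text{if }i_1=\dots=i_m=i,\\0&\text{otherwise.}\end{cases}$$

By Lemma 3(a), $q\bar q$ says exactly that $\nu_i(z)$ is independent of $i$. Comparing presentations, $A(\mathcal D)$ is the quotient of $A_x*W(F,L_m)$ by the group-like relation $s\,\nu_1(x)=1$.

The four cases are exhaustive by Lemma 1(d). In each, finitely many commutation and group-like relations suffice, because subgroups of $F$ are finitely generated. ∎

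## 5. Proof of Theorem B

### Free wreath products of pairs

Call a pair $(\Gamma,\Lambda)$ elementary if $W(\Gamma,\Lambda)$ is. Call a homomorphism $\Theta\to\Gamma$ *admissible* for this pair if the induced map $W(\Theta,1)\to W(\Gamma,\Lambda)$ is injective. This holds, for instance, if the homomorphism has a left inverse that kills $\Lambda$.

The presentation of $W$ gives two ways to make new elementary pairs.

* *Gluing.* If $\Theta$ maps admissibly to $(\Gamma_1,\Lambda_1)$ and $(\Gamma_2,\Lambda_2)$, amalgamation over $W(\Theta,1)$ gives the pair $(\Gamma_1*_\Theta\Gamma_2,\langle\Lambda_1,\Lambda_2\rangle)$.
* *Killing.* For $\lambda\in\Lambda$, the group-like relation $\nu_1(\lambda)=1$ replaces $\Gamma$ by its quotient by $\lambda=1$, and $\Lambda$ by its image.

Write $\mathbb F(\cdots)$ for a free group. The use of conjugates below is borrowed from the embedding theorem of Higman, Neumann and Neumann [HNN].

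**Step 1: the pair $E=(\mathbb F(g,r),\langle r\rangle)$ is elementary.** In $W(\mathbb F(g),1)$, the entries of $u^g\otimes u^{g^{-1}}$ are $v_{ij}\nu_i(g)\nu_k(g)^{-1}v_{kl}$. Taking $(k,l)=(i,j)$ gives $v_{ij}$, and summing over $j,l$ gives $\nu_i(g)\nu_k(g)^{-1}$. So the elements $v_{ij}$ and $\nu_i(g)\nu_k(g)^{-1}$ generate a Hopf $*$-subalgebra.

Amalgamate over it with a second copy $W(\mathbb F(h),1)$. This identifies the magic unitaries and imposes
$$\nu_i(g)\nu_k(g)^{-1}=\nu_i(h)\nu_k(h)^{-1},\quad\text{that is,}\quad\nu_i(h^{-1}g)=\nu_k(h^{-1}g).$$
With $r=h^{-1}g$, the result is $W(E)$.

**Step 2: an admissible subgroup.** Let $\Theta\subset\mathbb F(g,r)$ be the subgroup freely generated by $g_j=r^jgr^{-j}$, $j\in\mathbb Z$. The shift $g_j\mapsto g_{j+1}$ induces an automorphism of $W(\Theta,1)$ fixing $v$. So there is a homomorphism from $W(E)$ to the algebraic crossed product $W(\Theta,1)\rtimes\mathbb Z$, which fixes $v$, sends $\nu_i(g)$ to $\nu_i(g_0)$, and sends $\nu_i(r)$ to the generator of $\mathbb Z$. The composite
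$$W(\Theta,1)\to W(E)\to W(\Theta,1)\rtimes\mathbb Z$$
is the canonical injection. Hence the inclusion of $\Theta$ is admissible for $E$.

**Step 3: the general pair.** Let $\Gamma$ be finitely generated and $\Lambda=\langle\lambda_1,\dots,\lambda_n\rangle$. Start from $(\Gamma*\mathbb F(g),1)$, which is free, and glue on $n+1$ copies of $E$ along the retract $\mathbb F(g)$. This gives the elementary pair
$$P=\big(\Gamma*\mathbb F(g,r,r_1,\dots,r_n),\ \langle r,r_1,\dots,r_n\rangle\big).$$

Put $c_j=\lambda_jr_j^{-1}$ for $1\le j\le n$, and $c_j=1$ for all other $j\in\mathbb Z$. Let $E'$ be another copy of $E$, with primed generators. Map $\Theta$ to $P$ and to $E'$ by
$$\varphi(g_j)=r^jgc_jr^{-j},\qquad \psi(g_0)=g_0',\qquad\psi(g_j)=g_j'(g_0')^{-1}\quad(j\ne0).$$

Both maps are admissible by Step 2. Indeed, $\psi$ is an automorphism of $\Theta$ followed by the inclusion. The map $\varphi$ becomes the inclusion after composition with the morphism of pairs $P\to E$ that kills $\Gamma,r_1,\dots,r_n$.

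Glue $P$ and $E'$ along $\Theta$, then kill $r$ and $r'$. The gluing relations become $g=g'$ and $gc_j=1$ for $j\neq0$. Taking $j=-1$ gives $g=g'=1$, and the remaining relations say $r_j=\lambda_j$. The resulting pair is $(\Gamma,\Lambda)$, which is therefore elementary.

### One colour

Let $\mathcal D$ be generated by those of $[aaaa]$ and $[a][a]$ that lie in $\mathcal C_a$. By Proposition 4, $A_a$ is obtained from $A(\mathcal D)$ by commutation and group-like relations. Three of the four possibilities for $A(\mathcal D)$ are $\mathcal O(O_N^+)$, $W(\mathbb Z_2,1)$ and $W(\mathbb Z_2,\mathbb Z_2)$, which we know to be elementary.

In the fourth, the only generator is $[a][a]$. It says that $u^a$ is block diagonal with respect to the line through $\sum_ie_i$ and its orthogonal complement. So $A(\mathcal D)\cong\mathbb C[\mathbb Z_2]*\mathcal O(O_{N-1}^+)$.

The quantum groups $O_{N-1}^+$ and $U_{N-1}^+$ are free. (They also occur with parameter $N$, by adding singletons to their categories.) By (S3), we may amalgamate them along $U_{ij}^*U_{kl}=o_{ij}o_{kl}$. In the amalgamated product,
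$$U_{kl}=\sum_jU_{1j}U_{1j}^*U_{kl}=\zeta\,o_{kl},\qquad\text{where }\zeta=\sum_jU_{1j}o_{1j},$$
and $\zeta$ is unitary because $U$ and $o$ are. Conversely, $U=\zeta o$ satisfies all the relations for any unitary $\zeta$. The amalgamated product is therefore $\mathbb C[\mathbb Z]*\mathcal O(O_{N-1}^+)$, and the group-like relation $\zeta^2=1$ gives $A(\mathcal D)$. ∎

This proves Theorem B, and with it the Corollary and Freslon's theorem.

## 6. Comparison with the case-by-case statements of [F1]

These remarks are not needed for the proof.

**Blocks of even size.** If all blocks have even size, then $L\subset\langle xy\rangle$ and $L_0=1$. Case 4 cannot occur, so if $1\notin R_{xy}$ then $L=1$ and $A=A_x*A_y$. In Case 2, rotating $[xy][yx]$ shows that $xy\in R_{xy}(\mathcal D)$. Then every $R_{ab}(\mathcal D)$ equals $L$, and only a group-like relation $t_{xy}^k=1$ remains. In Case 3, $K$ and $L$ are generated by powers of $xy$. This recovers the theorems of [F1, §§4, 6].

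**Even $m$.** In Case 4 with $y$ thick and $m=2k$, we have $z=cxc$ for the involution $c=(yx)^{k-1}y$. The relation $\nu_i(z)=\nu_j(z)$ says that $s$ commutes with $\nu_i(c)\nu_j(c)$. As in Step 1, this is the commutation of $s$ with $u^c\otimes u^c$. So $A$ comes directly from $A_x*A_y$ by commutation and group-like relations, as in [F1, §7.1.2].

**Odd $m$.** In [F1, §7.1.2] it is asserted that $m$ may always be taken even; our $q\bar q$ is a rotation of the partition called $q_{m-1}$ there. This reduction fails.

Let $m\ge3$ be odd, and let $\mathcal C$ be generated by $[x][x]$, $[yyyy]$ and $q\bar q$, with $q$ as in (2). The assignment $u^a\mapsto\operatorname{diag}(a_1,\dots,a_N)$ satisfies these relations in the group algebra of the free product of $N$ copies of $F$ amalgamated over $L_m$. There the row sums $y_i$ of $u^y$ are distinct. So $y\notin L(\mathcal C)$, and $A_y=W(\mathbb Z_2,1)$.

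The counit of $A_x$ gives a Hopf morphism $A_x*A_y\to A_y$. Since $A_y$ has no nontrivial group-like element, this morphism descends to every iterated quotient by commutation and group-like relations. It does not descend to $A$, because it would send $\nu_i(z)$ to $\nu_i(y)^m=\nu_i(y)$, which depends on $i$.

Thus the canonical map $A_x*A_y\to A$ is not of the form listed in [F1, §7.1.2]. The main theorem of [F1] nevertheless holds for this family, by Theorem B.
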